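\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\osc}{\operatorname{osc}}
\def\T{{\mathrm{\scriptscriptstyle T}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Nonparametric causal mediation analysis under}

{\LARGE unmeasured confounding, without instruments or proxies}

\bigskip
\textbf{Abstract}
\end{center}

\noindent Randomizing an exposure leaves the mediator-outcome relationship confounded. Heteroskedasticity of the mediator is known to identify natural direct and indirect effects when the outcome is linear in the mediator, but the existing arguments do not reach nonparametric, logistic or proportional hazards models. We obtain identification in these models from a single binary exposure, provided its individual effect on the mediator is independent of the other unmeasured variables and has sufficiently wide support. For continuous outcomes, the iterates of an observable quantile map converge geometrically to the counterfactual quantile functions of a nonseparable model. This includes the Cox model with an arbitrary unmeasured confounder. For binary and count outcomes, we identify an additive index model with any given link and unknown mediator and confounding functions. The identifying equation of the index model is well posed, and we construct $n^{1/2}$-consistent, asymptotically normal estimators of its natural effects.

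\medskip
KEY WORDS: Causal inference; heteroskedasticity; natural direct effect; noncollapsibility; nonseparable model; unmeasured confounding.

\section{Introduction}

A randomized trial shows whether an exposure $A$ changes an outcome $Y$. Investigators usually also want to know how much of the change passes through a mediator $M$. The natural direct effect (NDE) and natural indirect effect (NIE) of Robins and Greenland (1992) and Pearl (2001) make this question precise. The mediation formula identifies both when all common causes of $M$ and $Y$ are measured (Imai et al., 2010). Randomization of $A$ does nothing to secure that condition.

Building on Fulcher et al.\ (2019), Sun and Ye (2020) allowed an unmeasured confounder $U$. With measured covariates suppressed, their model is
\begin{equation}\label{eq:SY}
E(Y|M,A,U)=\theta_1M+\theta_2A+g(U),\qquad E(M|A,U)=\theta_3A+h(U).
\end{equation}
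They proved that both effects are identified if $\mathrm{var}(M|A)$ depends on $A$, and they motivated this heteroskedasticity by individual variation in the effect of $A$ on $M$. The confounder contributes the same covariance between $M$ and $Y$ to each arm, so it disappears when the arms are subtracted. The method is attractive because it needs no variable beyond $(A,M,Y)$.

\subsection{Motivation and related work}

The subtraction depends on the form of (\ref{eq:SY}). It leaves open whether the information comes from the heteroskedasticity or from the assumed linearity, and it does not apply to the usual models for clinical endpoints. Sun and Ye (2020) describe an obstacle for binary outcomes and leave survival outcomes open. Wickramarachchi et al.\ (2022) allow several mediators, again in a linear model. The underlying idea comes from linear simultaneous equations (Rigobon, 2003; Lewbel, 2012). In Mendelian randomization it has been carried to log-linear and additive hazards models (Tchetgen Tchetgen et al., 2021; Ye et al., 2021), while Ye et al.\ (2021) set logistic and probit links aside because they are not collapsible.

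Other approaches to unmeasured $M$-$Y$ confounding need more variables. They use an instrument for the mediator (Fr\"olich and Huber, 2017), proxies for $U$ (Dukes et al., 2023), or covariates that modify the effect of $A$ on $M$ (Ten Have et al., 2007; Zheng and Zhou, 2015; Faleh et al., 2026).

The closest nonparametric results are in econometrics. Torgovitsky (2015) and D'Haultf\oe uille and F\'evrier (2015) identify nonseparable models from a binary instrument by an iteration between its two values; see Gunsilius (2026) for the multivariate case. These results exclude any direct effect, which in mediation analysis is the quantity sought. D'Haultf\oe uille et al.\ (2024) relax that exclusion in a control function framework, under a local irrelevance condition. In all of these papers the first-stage disturbance can be recovered from the observed variables, which is impossible when individuals with the same baseline respond differently. Bruneel-Zupanc and Beyhum (2024) permit a direct effect but need a second auxiliary variable.

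In this paper we assume that the individual effect of a binary $A$ on $M$ is independent of the other unmeasured variables. This strengthens the mediator model in (\ref{eq:SY}). In exchange we obtain three results, for scalar or vector mediators.

First, all counterfactual outcome distributions are identified in a nonseparable model with an unknown response function and an unknown direct effect (Theorem \ref{thm:np}). The dependence between the outcome's latent variable and the unexposed mediator is not modeled. The result is an explicit formula, and it covers the Cox model with unknown baseline hazard and an arbitrary confounder (Corollary \ref{cor:cox}). Second, natural effects on discrete outcomes are identified in an additive index model with any given link, collapsible or not (Theorem \ref{thm:index}). Third, the index model admits $n^{1/2}$-inference although both of its component functions are unknown (Theorem \ref{thm:est}). We know of no earlier identification result for these mediation models that uses only $(A,M,Y)$.

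Section \ref{sec:id} gives the assumptions and identification results, and Section \ref{sec:inf} treats inference. Section \ref{sec:ex} solves a special case in closed form. Section \ref{sec:ext} covers unbounded mediators and shows that two of our restrictions cannot simply be removed. Section \ref{sec:dis} concludes. Proofs are in the Appendix.

\section{Notation and assumptions}\label{sec:id}

Let $A\in\{0,1\}$, with $\pi=P(A=1)\in(0,1)$. Write $M_a\in\R^p$ for the potential mediators. The potential outcomes $Y_{am}$ are measurable functions of $(a,m,U,\epsilon)$, where $U$ is an unmeasured confounder of any dimension and $\epsilon$ is an outcome error. We observe $O=(A,M,Y)$, with $M=M_A$ and $Y=Y_{AM}$. The exposure is randomized, so $A\perp(M_0,M_1,U,\epsilon)$. The identification results may be applied within strata of measured covariates, which we omit. The targets are
\[
\mathrm{NDE}=E(Y_{1,M_0}-Y_{0,M_0}),\qquad \mathrm{NIE}=E(Y_{1,M_1}-Y_{1,M_0}),
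\]
whenever these means exist. Randomization identifies every term except $\psi=E(Y_{1,M_0})$.

\begin{assumption}\label{as:med}
$M_1=M_0+\xi$, where $\xi\perp(M_0,U,\epsilon)$. The law $P_0$ of $M_0$ has compact support $\cM$. The effect $\xi$ has an unknown continuous density $k$ that is positive on $\cM-\cM$.
\end{assumption}

This is a random coefficient equation of the kind that Sun and Ye (2020) use to motivate heteroskedasticity. It does not restrict the joint law of $(M_0,U,\epsilon)$. Compactness is relaxed in Section \ref{sec:unb}.

The density $k$ is identified by deconvolution, as in Heckman et al.\ (1997). Indeed, the characteristic function of $M_0$ is analytic, hence nonzero on a dense set. On that set the characteristic function of $\xi$ is the ratio of those of $M$ in the two arms, and continuity determines it elsewhere. We therefore also know
\[
f_1(m)=\int k(m-u)P_0(du),\qquad Q(m,du)=\frac{k(m-u)P_0(du)}{f_1(m)}.
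\]
These are the density of $M_1$ and the law of $M_0$ given $M_1=m$. The latter is defined on $\cD=\{f_1>0\}$, which contains $\cM$. The value of $M_0$ for an exposed individual remains unknown.

\subsection{Identification with a continuous outcome}

\begin{assumption}\label{as:np}
For a scalar function $V$ of $(U,\epsilon)$,
\begin{equation}\label{eq:np}
Y_{am}=F\{m,d_a(V)\}.
\end{equation}
Here $F$ is continuous, and each $F(m,\cdot)$ is an increasing bijection from $\R$ to an open interval $\cY$. The map $d_0$ is the identity, and $d_1$ is an increasing bijection of $\R$ with $|d_1(v)-d_1(v')|\le|v-v'|$. Given $M_0=u$, the variable $V$ has a positive density $f(v|u)$. There are finite positive constants $B$ and $C$ such that:
\begin{itemize}
\item[(i)] $F(m,v)\le F(m',v+B)$ for all $m,m'\in\cM$ and all $v$;
\item[(ii)] on each interval of length $B$, either $f(v'|u)\le Cf(v|u)$ for all $u$ and all $v\le v'$, or $f(v|u)\le Cf(v'|u)$ for all $u$ and all $v\le v'$.
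\end{itemize}
\end{assumption}

None of $F$, $d_1$, $f$, $B$ and $C$ is known. Equation (\ref{eq:np}) is the rank invariant model of Chernozhukov and Hansen (2005), enlarged by a direct effect $d_1$ on the latent scale. Every shift $d_1(v)=v+\theta$ is allowed. On the scale of $Y$, the exposure, mediator and confounder may all interact. Condition (i) bounds the effect of the mediator over $\cM$ on the latent scale. Condition (ii) is a one-sided regularity condition in $v$. It does not compare different values of $u$, so it places no bound on the strength of confounding.

For example, let $T(Y_{am})=\mu(m)+\theta a+g(U)+\epsilon$, with $T$ an unknown increasing bijection, $\mu$ continuous and $\epsilon\perp(M_0,U)$. Then (i) is automatic. Condition (ii) holds for every law of $(M_0,g(U))$ if $\epsilon$ is logistic, extreme value, Laplace or Student. It holds for normal $\epsilon$ if $g$ is bounded.

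Let $G(y|m)=P(Y\le y|A=1,M=m)$. It has a continuous version on $\cY\times\cD$ that is strictly increasing in $y$. For a continuous curve $y:\cM\to\cY$, define the observable curve
\begin{equation}\label{eq:T}
(\cT y)(m)=G^{-1}\left(\frac{E[k(m-M)1\{Y\le y(M)\}\,|\,A=0]}{f_1(m)}\,\bigg|\,m\right),\qquad m\in\cD .
\end{equation}
In words, take the unexposed individuals below the curve $y$ and add independent draws of $\xi$ to their mediators. The curve $\cT y$ cuts off the same mass, at every mediator value, in the exposed arm.

The next lemma shows that $\cT$ averages the latent level of a curve and then applies the direct effect. Write $\osc w=\max_{\cM}w-\min_{\cM}w$, and put
\[
\kappa=\frac{\max_{\cM-\cM}k}{\min_{\cM-\cM}k},\qquad \rho=\frac{C\kappa^2}{1+C\kappa^2}<1 .
\]

\begin{lemma}\label{lem:con}
Let Assumptions \ref{as:med} and \ref{as:np} hold, and let $y(m)=F\{m,w(m)\}$ with $w$ continuous on $\cM$. Then $(\cT y)(m)=F[m,d_1\{\bar w(m)\}]$, where $\bar w(m)$ is the unique root $x$ of
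\begin{equation}\label{eq:avg}
E\big[k(m-M_0)\big(1\{V\le x\}-1\{V\le w(M_0)\}\big)\big]=0 .
\end{equation}
The function $\bar w$ is continuous on $\cD$ and takes values in $[\min_{\cM}w,\max_{\cM}w]$. If $\osc w\le B$, then $\osc\bar w\le\rho\osc w$.
\end{lemma}

The direct effect moves the latent level of the curve, but it cannot restore the oscillation that averaging has removed. Repeated application of $\cT$ therefore produces curves along which $V$ is nearly constant. Let $v_\tau$ be the $\tau$-quantile of $V$, so that $q_a(m,\tau)=F\{m,d_a(v_\tau)\}$ is the $\tau$-quantile of $Y_{am}$. Write $F^{-1}(m,\cdot)$ for the inverse of $F(m,\cdot)$.

\begin{theorem}\label{thm:np}
Let Assumptions \ref{as:med} and \ref{as:np} hold. For every $\tau\in(0,1)$ and $j\ge1$, there is a constant curve $y_{j\tau}$ with
\begin{equation}\label{eq:cal}
P\{Y\le(\cT^jy_{j\tau})(M)\,|\,A=0\}=\tau .
\end{equation}
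For any such choice and $a=0,1$,
\begin{equation}\label{eq:rate}
\sup_{m\in\cD}\big|F^{-1}\{m,(\cT^{j+a}y_{j\tau})(m)\}-d_a(v_\tau)\big|\le B\rho^{j-1}.
\end{equation}
Hence the counterfactual quantile functions are identified by
\begin{equation}\label{eq:lim}
q_a(m,\tau)=\lim_{j\to\infty}(\cT^{j+a}y_{j\tau})(m),\qquad m\in\cD .
\end{equation}
Let $R$ solve $q_A(M,R)=Y$. For all $a,a'$, the law of $Y_{a,M_{a'}}$ is the law of $q_a(M,R)$ given $A=a'$. In particular, the NDE and NIE are identified.
\end{theorem}

For survival outcomes, the conditions on the latent scale follow from proportional hazards alone.

\begin{corollary}\label{cor:cox}
Let Assumption \ref{as:med} hold, with $\epsilon\perp(M_0,U)$, and suppose that
\[
P(Y_{am}>t|U)=\exp\big[-H(t)\exp\{\mu(m)+\theta a+g(U)\}\big].
\]
Here $H$ is an unknown increasing bijection of $(0,\infty)$, $\mu$ is unknown and continuous, and $g$ is any real-valued measurable function. Then the survival function of each $Y_{a,M_{a'}}$ is identified.
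\end{corollary}

The corollary needs no moment of the frailty $e^{g(U)}$, no model for its dependence on $M_0$, and no rare-event approximation. It also applies under censoring that leaves the law of $O$ identified, such as independent censoring with unbounded support.

\subsection{Identification with a binary or count outcome}

A binary outcome reveals only one threshold of the latent variable, and some further restriction is then unavoidable (Lemma \ref{lem:neg}). We use a link function.

\begin{assumption}\label{as:index}
For a regular conditional law of $(U,\epsilon)$ given $M_0$, and for all $a$, $m$ and $u\in\cM$,
\[
E(Y_{am}|M_0=u)=\Lambda\{\mu(m)+\theta a+g(u)\}.
\]
The inverse link $\Lambda$ is known, with continuous derivative $\Lambda'>0$ on $\R$. The functions $\mu$ and $g$ are continuous and otherwise unknown.
\end{assumption}

Confounding corresponds to a nonconstant $g$. For the identity and log links, if $\epsilon\perp(M_0,U)$, a model of this form given an arbitrary $U$ implies the same form given $M_0$. For logit and probit links it is a control function assumption (Rivers and Vuong, 1988). Here, however, the control function is nonparametric and its argument is unobserved in the exposed arm.

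Let $r_a(m)$ be the continuous version of $E(Y|A=a,M=m)$, and let $\eta=\Lambda^{-1}(r_0)$.

\begin{theorem}\label{thm:index}
Let Assumptions \ref{as:med} and \ref{as:index} hold.
\begin{itemize}
\item[(i)] Up to an additive constant in $\mu$, the true $(\theta,\mu)$ is the unique solution in $\R\times C(\cM)$ of
\begin{equation}\label{eq:eig}
r_1(m)=\int\Lambda\{\mu(m)+\theta+\eta(u)-\mu(u)\}\,Q(m,du),\qquad m\in\cM .
\end{equation}
The NDE and NIE are identified through $\psi=E[\Lambda\{\eta(M)+\theta\}|A=0]$.
\item[(ii)] The observed contrast $\Delta=\Lambda^{-1}(r_1)-\Lambda^{-1}(r_0)$ satisfies $\min_{\cM}\Delta\le\theta\le\max_{\cM}\Delta$. It is constant on $\cM$ if and only if $g$ is constant.
\end{itemize}
\end{theorem}

In this model, therefore, unmeasured confounding always appears as an exposure-mediator interaction in the observed regression. The range of that interaction bounds the bias of any average of the contrasts. Equation (\ref{eq:eig}) is an additive eigenvalue problem for an order-preserving map, and we use the comparison argument familiar from that theory (Gaubert and Gunawardena, 2004). The argument needs only monotonicity of $\Lambda$, which is why noncollapsibility causes no difficulty.

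\section{Semiparametric inference}\label{sec:inf}

We now estimate $\psi$ under Assumptions \ref{as:med} and \ref{as:index} from $n$ independent copies of $O$. Throughout this section, $\pi$ and $\cM$ are known, $\Lambda\in C^3$, and $M_0$ has a bounded density $f_0$. We also assume that $E(Y^2)<\infty$ and that $\mathrm{var}(Y|A,M)$ is bounded for $M\in\cM$.

Equation (\ref{eq:eig}) depends on the data through $\zeta=(r_0,r_1,f_0,k)$. We give $\zeta$ the supremum norm, with $r_0$, $r_1$ and $k$ continuous, and we normalize $\mu$ to vanish at a fixed point of $\cM$. Functions on $\cM$ are extended by zero. Define
\begin{gather*}
\iota(m,u)=\mu(m)+\theta+\eta(u)-\mu(u),\qquad e(m,u)=\Lambda\{\iota(m,u)\}-r_1(m),\\
W(m,u)=k(m-u)\Lambda'\{\iota(m,u)\},\qquad D(m)=\int W(m,u)f_0(u)\,du .
\end{gather*}
The Markov kernel $K(m,du)=W(m,u)f_0(u)\,du/D(m)$ on $\cM$ dominates a positive multiple of $P_0$. It therefore has a unique stationary density $bf_0$, with $b$ positive and continuous. Put $s=b/D$ and
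\begin{align*}
c(u)&=\int s(m)k(m-u)e(m,u)f_0(m)\,dm,\\
\omega(x)&=\int s(m)e(m,m-x)f_0(m)f_0(m-x)\,dm .
\end{align*}

\begin{lemma}\label{lem:der}
Near the true $\zeta$, equation (\ref{eq:eig}) has a solution $(\theta,\mu)\in\R\times C(\cM)$ that is twice continuously Fr\'echet differentiable in $\zeta$. At any point of this neighborhood at which $f_0$ is a density, the derivative of $\theta$ in the direction $\dot\zeta$ is
\begin{equation}\label{eq:der}
\dot\theta=\int sf_0f_1\,\dot r_1-\int\frac{bf_0}{\Lambda'(\eta)}\,\dot r_0-\int c\,\dot f_0-\int\omega\,\dot k .
\end{equation}
\end{lemma}

Nonparametric instrumental variable equations are usually ill posed. By contrast, once $\zeta$ has been estimated, (\ref{eq:eig}) needs no regularization and loses nothing in rate.

\subsection{One-step estimation}

The last term of (\ref{eq:der}) concerns the law of $\xi$, which is not sampled directly. We represent it by a function $\beta$ of the observed mediator in two cases. Write $(\beta\star f_0)(x)=\int\beta(x+u)f_0(u)\,du$.

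\begin{itemize}
\item[(N)] \emph{Normal effect, any $p$.} The law of $\xi$ is normal. The mean and covariance of $\hat k$ are the between-arm differences of the sample means and covariances of $M$. Let $\beta$ be the polynomial of degree at most two for which $\beta\star f_0$ is the $L^2(k)$ projection of $\omega$ on such polynomials.
\item[(U)] \emph{Unspecified effect distribution, $p=1$.} Here $\cM=[0,1]$, $f_0(0)>0$, and $\xi\ge-L$ for a known $L\ge1$. The components of $\zeta$ are $C^1$ and are estimated consistently in $C^1$ norm, with all norms of $k$ taken on $[-L,1]$. Let $\beta$ be the bounded function that vanishes on $(1,\infty)$ and satisfies $\beta\star f_0=\omega$ on $[-L,1]$.
\end{itemize}

The Appendix shows that $\beta$ exists in both cases. With $I_1=A/\pi$ and $I_0=(1-A)/(1-\pi)$, define
\begin{align*}
\varphi_\theta(O;\zeta)={}&I_1\big[s(M)f_0(M)\{Y-r_1(M)\}-\beta(M)\big]\\
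&-I_0\Big[\frac{b(M)\{Y-r_0(M)\}}{\Lambda'\{\eta(M)\}}+c(M)-\int\beta(M+x)k(x)\,dx\Big],\\
\varphi(O;\zeta)={}&I_0\Big[\Lambda\{\eta(M)+\theta\}-\psi+\frac{\Lambda'\{\eta(M)+\theta\}}{\Lambda'\{\eta(M)\}}\{Y-r_0(M)\}\Big]\\
&+\varphi_\theta(O;\zeta)\int\Lambda'(\eta+\theta)f_0 .
\end{align*}
All quantities are computed from $\zeta$, with $\psi=\psi(\zeta)=\int\Lambda(\eta+\theta)f_0$.

We use cross-fitting (Chernozhukov et al., 2018). Compute $\hat\zeta$ on one half of the sample, with $\hat f_0$ a density on $\cM$. Average $\psi(\hat\zeta)+\varphi(O;\hat\zeta)$ over the other half. Exchange the halves, and let $\hat\psi$ be the mean of the two results.

\begin{theorem}\label{thm:est}
Suppose that (N) or (U) holds and that $\|\hat\zeta-\zeta\|=o_p(n^{-1/4})$. Then the plug-in solution of (\ref{eq:eig}) satisfies $\sup_{\cM}|\hat\mu-\mu|=O_p(\|\hat\zeta-\zeta\|)$, and
\[
n^{1/2}(\hat\psi-\psi)=n^{-1/2}\sum_{i=1}^n\varphi(O_i;\zeta)+o_p(1).
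\]
Let $\bar Y_a$ be the sample mean in arm $a$. The estimators $\hat\psi-\bar Y_0$ and $\bar Y_1-\hat\psi$ of the NDE and NIE are jointly asymptotically normal, with influence functions
\[
\varphi-I_0\{Y-E(Y|A=0)\}\quad\text{and}\quad I_1\{Y-E(Y|A=1)\}-\varphi .
\]
The sample covariance of the fitted influence functions is consistent for the limiting covariance.
\end{theorem}

\begin{remark}
In case (N), suppose that $\cM$ is a cube, $Y$ is bounded, $f_0$ is bounded away from zero, and $r_0,r_1,f_0$ have H\"older smoothness $\nu$. Standard smoothers then attain the rate $(\log n/n)^{\nu/(2\nu+p)}$ (Stone, 1982), so $\nu>p/2$ suffices. The confounded curve $\mu$ is estimated at the rate of an ordinary regression. In case (U), integration by parts gives
\[
f_1'(m)=f_0(0)k(m)-f_0(1)k(m-1)+\int_0^1k(m-u)f_0'(u)\,du .
\]
This is a Volterra equation of the second kind for $k$. Its plug-in solution inherits the rates of density derivative estimators, which suffice when the densities are smooth enough.
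\end{remark}

\section{A closed-form example}\label{sec:ex}

With the identity link, $K=Q$ and (\ref{eq:eig}) becomes $r_1-r_0=\theta+Qg-g$. Integration against the stationary law of $Q$ removes $g$. The NDE is thus the average of the observed contrasts under that law, whereas the mediation formula averages them under $P_0$.

Suppose that $\xi\sim\mathcal N(\delta,\Sigma)$, and put $\lambda=-2\Sigma^{-1}\delta$. Then
\[
e^{\lambda^\T m}k(m-u)=e^{\lambda^\T u}k(u-m).
\]
So $Q$ is reversible with respect to $e^{\lambda^\T m}f_1(m)P_0(dm)$, and
\begin{equation}\label{eq:closed}
\mathrm{NDE}=\frac{\int\{r_1(m)-r_0(m)\}e^{\lambda^\T m}f_1(m)P_0(dm)}{\int e^{\lambda^\T m}f_1(m)P_0(dm)} .
\end{equation}
One may therefore match exposed and unexposed individuals on the mediator and weight each pair by $e^{\lambda^\T m}$. This removes the confounding for every $\mu$ and $g$.

For a direct check, let $M_0\sim\mathcal N(0,1)$, $\xi\sim\mathcal N(\delta,\sigma^2)$ and $g(u)=\gamma u$. Then
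\[
r_1(m)-r_0(m)=\theta-\gamma\,\frac{\delta+\sigma^2m}{1+\sigma^2}.
\]
The mediation formula has bias $-\gamma\delta/(1+\sigma^2)$. The weight in (\ref{eq:closed}) is a normal density with mean $-\delta/\sigma^2$, and the bias under it is zero.

\section{Extensions}\label{sec:ext}

\subsection{Unbounded mediators}\label{sec:unb}

Let $M_0$ have support $\cM=\R^p$ and a characteristic function that is nonzero on a dense set. Let $k$ be positive, bounded and continuous. In place of compactness, assume that some matrix $\Gamma$ with spectral radius below one satisfies
\begin{equation}\label{eq:drift}
\sup_m\int e^{t|u-\Gamma m|}\,Q(m,du)<\infty\qquad\text{for every }t>0 .
\end{equation}
This expresses regression to the mean. It holds in the normal heteroskedastic model, in which $\xi\sim\mathcal N(\delta,\Sigma)$ and $M_0$ is a bounded $h(U)$ plus independent $\mathcal N(0,\Sigma_0)$ noise. There, given $h(U)$ and $M_1=m$, the variable $M_0-\Gamma m$ is normal with bounded mean and fixed covariance, for $\Gamma=\Sigma_0(\Sigma_0+\Sigma)^{-1}$.

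\begin{theorem}\label{thm:unb}
Let Assumption \ref{as:med} be modified in this way.
\begin{itemize}
\item[(i)] Suppose that Assumption \ref{as:np} holds and that $f(v|u)\le Cf(v'|u')$ for all $u,u'$ and $|v-v'|\le B$. Then the conclusions of Theorem \ref{thm:np} hold, apart from the uniform bound (\ref{eq:rate}).
\item[(ii)] Suppose that Assumption \ref{as:index} holds with $\mu$, $g$ and $\log\Lambda'$ Lipschitz. Then Theorem \ref{thm:index}(i) holds, with uniqueness among Lipschitz functions $\mu$.
\end{itemize}
\end{theorem}

The identity, log and logit links satisfy the condition in (ii).

\subsection{Limits of identification}

Heteroskedasticity by itself does not suffice once $\mu$ is unknown. Nor can Theorem \ref{thm:np} be transferred to binary outcomes with the latent distribution left free.

\begin{lemma}\label{lem:neg}
Let $Y$ be binary, $p=1$ and $\cM=[0,1]$.
\begin{itemize}
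\item[(i)] Let Assumption \ref{as:med} hold, except that $\{k>0\}=(x_0,\infty)$ for some $x_0\in(0,1)$. Let Assumption \ref{as:index} hold with $\Lambda(\R)=(0,1)$. Then every $\theta\in\R$, and hence every $\psi\in(0,1)$, is compatible with the law of $O$.
\item[(ii)] Let Assumption \ref{as:med} hold, with $M_0$ uniform and $k$ smooth and positive. Let $Y_{am}=1\{V\le m+\theta a\}$, with $\theta\ne0$ known and the law of $V$ given $M_0$ unrestricted. Then $\psi$ is not identified.
\end{itemize}
\end{lemma}

In (i), the mediator is heteroskedastic and the exposure raises it for everyone. Monotonicity of this kind is often assumed as an aid to identification. Here the information comes from individuals whose mediators move in both directions.

\section{Discussions}\label{sec:dis}

Independent variation in the response of a mediator to a randomized exposure identifies natural effects well beyond linear models. It acts on the observed data as an averaging operator, and the ergodicity of that operator separates confounding from the direct effect.

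The assumptions remain substantive. Assumption \ref{as:med} fails if $U$ modifies the effect of $A$ on $M$, and it asks for more than the mean restriction in (\ref{eq:SY}). Both outcome models require some scale on which the direct effect does not depend on $m$. A restriction of this sort is needed, because an unrestricted outcome equation can reproduce the observed data with no confounding at all.

Our sampling theory covers the index model with bounded $M_0$ and no measured covariates, and we do not claim that the estimator is efficient. We have not established rates for a sample version of (\ref{eq:lim}), whose early iterates may lie in the tails of the outcome distribution. Finite-sample performance also remains to be studied.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}, 85:219--227.
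\item Bruneel-Zupanc, C. and Beyhum, J. (2024). Identification with possibly invalid IVs. arXiv:2401.03990.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W., and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econometrics Journal}, 21:C1--C68.
\item Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. \emph{Econometrica}, 73:245--261.
\item D'Haultf\oe uille, X. and F\'evrier, P. (2015). Identification of nonseparable triangular models with discrete instruments. \emph{Econometrica}, 83:1199--1210.
\item D'Haultf\oe uille, X., Hoderlein, S., and Sasaki, Y. (2024). Testing and relaxing the exclusion restriction in the control function approach. \emph{Journal of Econometrics}, 240:105075.
\item Dukes, O., Shpitser, I., and Tchetgen Tchetgen, E. J. (2023). Proximal mediation analysis. \emph{Biometrika}, 110:973--987.
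\item Faleh, R., Morelli, S., and Brandt, H. (2026). Representation learning for semiparametric causal mediation analysis under no essential heterogeneity. arXiv:2607.10540.
\item Fr\"olich, M. and Huber, M. (2017). Direct and indirect treatment effects: causal chains and mediation analysis with instrumental variables. \emph{J. R. Statist. Soc. B}, 79:1645--1666.
\item Fulcher, I. R., Shi, X., and Tchetgen Tchetgen, E. J. (2019). Estimation of natural indirect effects robust to unmeasured confounding and mediator measurement error. \emph{Epidemiology}, 30:825--834.
\item Gaubert, S. and Gunawardena, J. (2004). The Perron--Frobenius theorem for homogeneous, monotone functions. \emph{Trans. Amer. Math. Soc.}, 356:4931--4950.
\item Gunsilius, F. (2026). A condition for the identification of multivariate models with binary instruments, with corrigendum and addendum. arXiv:2607.01429.
\item Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser.
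\item Heckman, J. J., Smith, J., and Clements, N. (1997). Making the most out of programme evaluations and social experiments. \emph{Review of Economic Studies}, 64:487--535.
\item Imai, K., Keele, L., and Yamamoto, T. (2010). Identification, inference and sensitivity analysis for causal mediation effects. \emph{Statistical Science}, 25:51--71.
\item Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{J. Bus. Econom. Statist.}, 30:67--80.
\item Pearl, J. (2001). Direct and indirect effects. In \emph{Proceedings of the Seventeenth Conference on Uncertainty in Artificial Intelligence}, pages 411--420.
\item Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics}, 85:777--792.
\item Rivers, D. and Vuong, Q. H. (1988). Limited information estimators and exogeneity tests for simultaneous probit models. \emph{Journal of Econometrics}, 39:347--366.
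\item Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. \emph{Epidemiology}, 3:143--155.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Annals of Statistics}, 10:1040--1053.
\item Sun, B. and Ye, T. (2020). Semiparametric causal mediation analysis with unmeasured mediator-outcome confounding. arXiv:2012.06762.
\item Tchetgen Tchetgen, E. J., Sun, B., and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. \emph{Statistical Science}, 36:443--464.
\item Ten Have, T. R., Joffe, M. M., Lynch, K. G., Brown, G. K., Maisto, S. A., and Beck, A. T. (2007). Causal mediation analyses with rank preserving models. \emph{Biometrics}, 63:926--934.
\item Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica}, 83:1185--1197.
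\item Wickramarachchi, D. S., Lim, L. H. M., and Sun, B. (2022). Mediation analysis with multiple mediators under unmeasured mediator-outcome confounding. arXiv:2205.15206.
\item Ye, T., Liu, Z., Sun, B., and Tchetgen Tchetgen, E. J. (2021). GENIUS-MAWII: for robust Mendelian randomization with many weak invalid instruments. arXiv:2107.06238.
\item Zheng, C. and Zhou, X.-H. (2015). Causal mediation analysis in the multilevel intervention and multicomponent mediator case. \emph{J. R. Statist. Soc. B}, 77:581--615.
\end{list}}

\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of Lemma \ref{lem:con}}

Independence of $\xi$ gives $P(M_1\in dm,V\le x)=E[k(m-M_0)1\{V\le x\}]\,dm$. Hence
\[
G\big(F\{m,d_1(x)\}\,|\,m\big)=E[k(m-M_0)1\{V\le x\}]/f_1(m).
\]
The right side is continuous in $(m,x)$ and increases strictly from 0 to 1 in $x$. In the unexposed arm, $\{Y\le y(M)\}=\{V\le w(M_0)\}$. Substitution in (\ref{eq:T}) gives (\ref{eq:avg}).

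Let $w_-$ and $w_+$ be the minimum and maximum of $w$ on $\cM$. The left side of (\ref{eq:avg}) is continuous in $(m,x)$ and strictly increasing in $x$. It is nonpositive at $w_-$ and nonnegative at $w_+$. So the root is unique, is continuous in $m$, and lies in $[w_-,w_+]$.

The contraction is a nonlinear counterpart of the classical one for kernels with bounded ratios (Birkhoff, 1957). Let $x_-$ and $x_+$ be the minimum and maximum of $\bar w$ on $\cM$. We may assume $x_-<x_+$. Put
\[
\alpha(x)=P\{w(M_0)<V\le x\},\qquad \gamma(x)=P\{x<V\le w(M_0)\}.
\]
Equation (\ref{eq:avg}) says that these two events have equal mass after weighting by $k(m-M_0)$. Thus $\kappa^{-1}\gamma(x)\le\alpha(x)\le\kappa\gamma(x)$ at $x=x_-$ and $x=x_+$. Since $\alpha$ is nondecreasing,
\begin{equation}\label{eq:chain}
\gamma(x_-)\le\kappa\alpha(x_-)\le\kappa\alpha(x_+)\le\kappa^2\gamma(x_+).
\end{equation}
We have $\alpha(x_+)>0$, because $x_+>w_-$, $w$ is continuous, $P_0$ has support $\cM$, and $f>0$. Therefore $\gamma(x_+)>0$. It follows that $x_+<w_+$ and that $S=\{u:w(u)>x_+\}$ has positive probability. Let $f_S(v)=\int_Sf(v|u)P_0(du)$.

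Suppose that the first alternative of Assumption \ref{as:np}(ii) holds on $[w_-,w_+]$. The average of $f_S$ over $[x_+,w_+]$ is then at most $C$ times its average over $[x_-,x_+]$. With (\ref{eq:chain}), this gives
\[
0<\int_{x_-}^{x_+}f_S\le\gamma(x_-)\le\kappa^2\gamma(x_+)\le\kappa^2\int_{x_+}^{w_+}f_S\le C\kappa^2\,\frac{w_+-x_+}{x_+-x_-}\int_{x_-}^{x_+}f_S .
\]
Hence
\[
\osc\bar w\le C\kappa^2(w_+-x_+)\le C\kappa^2(\osc w-\osc\bar w),
\]
which is the claim. Under the second alternative, apply the same argument to $(-V,-w,-\bar w)$.

\subsection*{Proof of Theorem \ref{thm:np}}

For a constant $y\in\cY$, let $w_0(m)=F^{-1}(m,y)$, which is continuous. For $m,m'\in\cM$, Assumption \ref{as:np}(i) gives
\[
F\{m',w_0(m')\}=F\{m,w_0(m)\}\le F\{m',w_0(m)+B\}.
\]
So $\osc w_0\le B$. By Lemma \ref{lem:con}, $\cT^jy=F(\cdot,w_j)$, where $w_{j+1}=d_1(\bar w_j)$. Since $d_1$ does not increase distances, induction gives $\osc w_j\le B\rho^j$.

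The left side of (\ref{eq:cal}) equals $P\{V\le w_j(M_0)\}$. Because $V$ has a conditional density, dominated convergence in (\ref{eq:avg}) shows inductively that $w_j(m)$ is continuous in $y$ for each $m$. The probability is therefore continuous in $y$. On $\cM$, the function $w_j$ lies between the $j$th iterates of $d_1$ at $\min w_0$ and $\max w_0$. As $y$ approaches either end of $\cY$, both bounds tend to $-\infty$ or both tend to $\infty$, since $\osc w_0\le B$. The intermediate value theorem gives $y_{j\tau}$.

For this starting value, (\ref{eq:cal}) forces $\min_{\cM}w_j\le v_\tau\le\max_{\cM}w_j$. On all of $\cD$, the function $w_j$ takes values in the image under $d_1$ of $[\min_{\cM}w_{j-1},\max_{\cM}w_{j-1}]$. This image is an interval of length at most $B\rho^{j-1}$, and it contains $v_\tau$. That proves (\ref{eq:rate}) for $a=0$. Similarly $|\bar w_j-v_\tau|\le B\rho^j$ on $\cD$, and applying $d_1$ proves the case $a=1$. Continuity of $F$ gives (\ref{eq:lim}).

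Both $\cT$ and (\ref{eq:cal}) depend only on the law of $O$, so $q_0$ and $q_1$ are identified. Finally, $M\in\cD$ almost surely, and $q_A(M,R)=Y$ means $v_R=V$. Hence $q_a(M,R)=F\{M,d_a(V)\}$, which equals $Y_{a,M_{a'}}$ when $A=a'$. Randomization completes the proof.

\subsection*{Proof of Corollary \ref{cor:cox}}

Since $\epsilon\perp(M_0,M_1,U)$, the laws of $O$ and $Y_{a,M_{a'}}$ depend on the outcome mechanism only through the laws of $Y_{am}$ given $U$. We may thus take $\epsilon$ to be standard exponential and use (\ref{eq:np}) with
\[
V=\log\epsilon-g(U),\qquad d_1(v)=v-\theta,\qquad F(m,v)=H^{-1}\{e^{v-\mu(m)}\}.
\]
Assumption \ref{as:np}(i) holds with $B=1+\osc\mu$. Moreover,
\[
e^{-v}f(v|u)=E\big[\exp\{g(U)-e^{v+g(U)}\}\,|\,M_0=u\big]
\]
is positive, finite and nonincreasing in $v$. So the first alternative of (ii) holds everywhere with $C=e^B$, and Theorem \ref{thm:np} applies.

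\subsection*{Proof of Theorem \ref{thm:index}}

In the unexposed arm $M=M_0$, so $\eta=\mu+g$ on $\cM$. In the exposed arm, conditioning on $(M_0,\xi)$ gives
\begin{equation}\label{eq:r1}
r_1(m)=\int\Lambda\{\mu(m)+\theta+g(u)\}Q(m,du).
\end{equation}
Thus the true $(\theta,\mu)$ solves (\ref{eq:eig}).

Let $(\tilde\theta,\tilde\mu)$ be another solution, and put $h=\tilde\mu-\mu$. The arguments of $\Lambda$ in the two equations differ by $h(m)-h(u)+\tilde\theta-\theta$. Take $m$ to maximize $h$ on $\cM$. If $\tilde\theta>\theta$, this difference is positive for every $u$, and the two integrals cannot agree. A minimizer of $h$ likewise excludes $\tilde\theta<\theta$. So $\tilde\theta=\theta$. At the maximizer, equality of the integrals now requires $h(u)=h(m)$ for $Q(m,\cdot)$-almost every $u$. This measure has support $\cM$, so $h$ is constant. Finally,
\[
E(Y_{1,M_0}|M_0=u)=\Lambda\{\mu(u)+\theta+g(u)\}=\Lambda\{\eta(u)+\theta\},
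\]
which proves (i).

If $g$ is constant, (\ref{eq:r1}) gives $\Delta\equiv\theta$. Otherwise, at a maximizer $m$ of $g$ it gives $r_1(m)<\Lambda\{\eta(m)+\theta\}$, that is, $\Delta(m)<\theta$. At a minimizer it gives $\Delta(m)>\theta$. This proves (ii).

\subsection*{Proof of Lemma \ref{lem:der}}

Write (\ref{eq:eig}) as $\Phi(\theta,\mu;\zeta)=0$, where
\[
\Phi(m)=\int k(m-u)e(m,u)f_0(u)\,du .
\]
The map $\Phi$ is built from bounded multilinear maps and composition with the $C^3$ functions $\Lambda$ and $\Lambda^{-1}$. It is therefore $C^2$ near the truth, with values in $C(\cM)$. Its derivative in $(\theta,\mu)$ is
\[
(\dot\theta,\dot\mu)\mapsto D\,(\dot\theta+\dot\mu-K\dot\mu).
\]
Since $K(m,\cdot)\ge\varepsilon P_0$ for some $\varepsilon>0$, we have $\osc(Kh)\le(1-\varepsilon)\osc h$. Hence $I-K$ is invertible on $C(\cM)$ modulo constants, by the Neumann series. With $\mu$ normalized, the displayed derivative is an isomorphism onto $C(\cM)$. The implicit function theorem gives the $C^2$ solution.

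Differentiating $\Phi=0$ along this solution yields
\begin{align*}
0={}&D(m)(\dot\theta+\dot\mu-K\dot\mu)(m)+\int W(m,u)\frac{\dot r_0(u)}{\Lambda'\{\eta(u)\}}f_0(u)\,du-f_1(m)\dot r_1(m)\\
&+\int k(m-u)e(m,u)\dot f_0(u)\,du+\int\dot k(m-u)e(m,u)f_0(u)\,du .
\end{align*}
Multiply by $s(m)f_0(m)$ and integrate. Stationarity reads
\begin{equation}\label{eq:stat}
\int s(m)W(m,u)f_0(m)\,dm=b(u),\qquad\int bf_0=1 .
\end{equation}
The terms in $\dot\mu$ cancel, leaving (\ref{eq:der}).

\subsection*{Proof of Theorem \ref{thm:est}}

Hats denote quantities computed from $\hat\zeta$. All statements hold with probability tending to one. Lemma \ref{lem:der} gives the bound for $\hat\mu$ and the same bound for $\hat\theta$.

\emph{Convergence of the weights.} The kernels $\hat K$ converge to $K$ in total variation, uniformly in $m$. Since $K$ contracts total variation distance, the stationary laws converge too. By (\ref{eq:stat}), the functions $\hat b$, $\hat s$, $\hat c$ and $\hat\omega$ converge uniformly.

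\emph{The function $\beta$.} In case (N), the map $\beta\mapsto\beta\star f_0$ preserves the highest-degree part of a polynomial. It is thus invertible on polynomials of degree at most two. So $\beta$ exists, and the coefficients of $\hat\beta$ converge.

In case (U), let $g=\eta-\mu$. The value $\mu(m)$ is the root $z$ of
\[
\int k(m-u)\big[\Lambda\{z+\theta+g(u)\}-r_1(m)\big]f_0(u)\,du=0 .
\]
The left side is $C^1$ in $(m,z)$, with positive derivative in $z$. Implicit differentiation, which involves no derivative of $g$, shows that $\mu\in C^1$ and that $\hat\mu\to\mu$ in $C^1$. Leibniz's rule on $(-1,0)$ and $(0,1)$ then shows that $\omega$ is Lipschitz and that $\hat\omega'\to\omega'$ in $L^\infty$. Also $\omega(x)=0$ for $|x|\ge1$.

Both $\beta\star f_0$ and $\omega$ vanish at $x=1$. So $\beta\star f_0=\omega$ on $[-L,1]$ is equivalent to the differentiated equation
\[
f_0(0)\beta(x)=-\omega'(x)+f_0(1)\beta(x+1)-\int_0^1\beta(x+u)f_0'(u)\,du
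\]
for almost every $x\in[-L,1]$. After division by $f_0(0)$, the right side is a contraction in the norm $\operatorname{ess\,sup}e^{tx}|\beta(x)|$ once $t$ is large. This holds uniformly for $f_0$ in a $C^1$ neighborhood of the truth. Hence $\beta$ exists, is unique, and $\hat\beta\to\beta$ in $L^\infty$.

In both cases it follows that $\varphi(\cdot;\hat\zeta)\to\varphi(\cdot;\zeta)$ in $L^2(P)$, in probability.

\emph{Bias.} Condition on the half used to compute $\hat\zeta$, and let $\varepsilon_n=\|\hat\zeta-\zeta\|+n^{-1/2}$. Assumption \ref{as:med} gives the exact identity
\[
E\Big\{I_1\hat\beta(M)-I_0\int\hat\beta(M+x)\hat k(x)\,dx\Big\}=\int(\hat\beta\star f_0)(k-\hat k).
\]
Replacing $f_0$ by $\hat f_0$ changes the right side by $O_p(\varepsilon_n^2)$. In case (U), the result is exactly $\int\hat\omega(k-\hat k)$. In case (N), expand $k-\hat k$ in the normal parameters. The linear term is $\hat k$ times a polynomial of degree at most two, so it integrates to zero against $\hat\omega-\hat\beta\star\hat f_0$. The remainder is $O_p(n^{-1})$ times a function with Gaussian tails. In both cases, therefore, the expectation equals $\int\hat\omega(k-\hat k)+O_p(\varepsilon_n^2)$.

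The remaining terms of $\varphi_\theta(O;\hat\zeta)$ have expectation
\[
\int\hat s\hat f_0f_1(r_1-\hat r_1)-\int\frac{\hat bf_0}{\Lambda'(\hat\eta)}(r_0-\hat r_0)-\int\hat c(f_0-\hat f_0).
\]
Here we used $\int\hat c\hat f_0=0$, which follows from $\Phi=0$ at $\hat\zeta$. In the first two integrals, replacing $f_1$ by $\hat k*\hat f_0$ and $f_0$ by $\hat f_0$ costs $O_p(\varepsilon_n^2)$. Comparison with (\ref{eq:der}) shows that $E\varphi_\theta(O;\hat\zeta)$ is the derivative of $\theta$ at $\hat\zeta$ in the direction $\zeta-\hat\zeta$, up to $O_p(\varepsilon_n^2)$.

The derivative of $\psi$ is
\[
\dot\psi=\int\Lambda(\eta+\theta)\dot f_0+\int\frac{\Lambda'(\eta+\theta)}{\Lambda'(\eta)}f_0\,\dot r_0+\dot\theta\int\Lambda'(\eta+\theta)f_0 .
\]
The same replacement shows that $E\varphi(O;\hat\zeta)$ equals this derivative at $\hat\zeta$ in the direction $\zeta-\hat\zeta$, up to $O_p(\varepsilon_n^2)$. Since $\psi(\cdot)$ is $C^2$, Taylor's theorem gives
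\[
\psi(\hat\zeta)+E\varphi(O;\hat\zeta)-\psi=O_p(\varepsilon_n^2)=o_p(n^{-1/2}).
\]
Taking $\hat\zeta=\zeta$ in the exact identities above gives $E\varphi(O;\zeta)=0$.

\emph{Conclusion.} By conditional Chebyshev's inequality, the centered average of $\varphi(O;\hat\zeta)-\varphi(O;\zeta)$ over the other half is $o_p(n^{-1/2})$. Combining the halves gives the expansion. Joint normality follows from the central limit theorem. Consistency of the covariance estimate follows from the $L^2$ convergence and the law of large numbers.

\subsection*{Proof of Theorem \ref{thm:unb}}

We use Theorem 3.1 of Hairer and Mattingly (2011) in the following form. Suppose that a Markov kernel $\tilde Q$ satisfies
\[
\int|u|\,\tilde Q(m,du)\le\gamma_0|m|+K_0,\qquad\gamma_0\in(0,1).
\]
Suppose also that, for some $R_0>2K_0/(1-\gamma_0)$, the measures $\tilde Q(m,\cdot)$ with $|m|\le R_0$ dominate a common measure of mass $\alpha_0>0$. Then there are $\beta_0>0$ and $\rho_0<1$, depending only on these four constants, such that
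\begin{equation}\label{eq:HM}
[\tilde Qh]\le\rho_0[h],\qquad\text{where}\quad[h]=\sup_{m,m'}\frac{|h(m)-h(m')|}{2+\beta_0|m|+\beta_0|m'|}.
\end{equation}

Choose a norm on $\R^p$ in which $\Gamma$ is a contraction. Consider kernels $\tilde Q(m,du)\propto\ell(m,u)Q(m,du)$ with
\begin{equation}\label{eq:tilt}
|\log\ell(m,u)-\log\ell(m,\Gamma m)|\le t(1+|u-\Gamma m|)
\end{equation}
for a fixed $t$. Rescale so that $\ell(m,\Gamma m)=1$. By (\ref{eq:drift}) and Jensen's inequality, the normalizing constants are bounded above and away from zero. By (\ref{eq:drift}) again, $\int|u-\Gamma m|\tilde Q(m,du)$ is bounded, which gives the drift condition. For $m$ in any ball, $\tilde Q(m,\cdot)$ dominates a fixed positive multiple of $P_0$ restricted to the unit ball. Thus (\ref{eq:HM}) holds uniformly over these kernels.

(i) Let $w$ be continuous with oscillation at most $B$. The derivation of (\ref{eq:avg}), the bounds $\inf w\le\bar w\le\sup w$, and the existence of $y_{j\tau}$ are unchanged. Equation (\ref{eq:avg}) can be written
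\[
\int\ell(m,u)\{\bar w(m)-w(u)\}Q(m,du)=0,
\]
where $\ell(m,u)$ is the average of $f(\cdot|u)$ between $w(u)$ and $\bar w(m)$, or its value there if they coincide. By hypothesis $\ell(m,u)\le C\ell(m,u')$, so (\ref{eq:tilt}) holds and $\bar w=\tilde Qw$. Composition with $d_1$ does not increase $[\,\cdot\,]$. Hence $[w_j]\le B\rho_0^j$ for every constant starting curve, and $w_j(m)-w_j(0)\to0$ for each $m$. The calibration $P\{V\le w_j(M_0)\}=\tau$ then forces $w_j(0)\to v_\tau$. By the drift condition, $\bar w_j(m)-w_j(0)\to0$ as well. This proves (\ref{eq:lim}) for $a=0,1$, and the remaining conclusions follow as before.

(ii) Condition (\ref{eq:drift}) makes the integral in (\ref{eq:r1}) finite and continuous in $m$, so the truth solves (\ref{eq:eig}). Take a second Lipschitz solution, with index $\tilde\iota$ and $h=\tilde\mu-\mu$. Subtracting the two equations gives
\[
h-\tilde Qh+\tilde\theta-\theta=0,\qquad\text{with}\quad\ell=\int_0^1\Lambda'\{z\tilde\iota+(1-z)\iota\}\,dz .
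\]
Here $\log\ell$ is Lipschitz in $u$, uniformly in $m$, so (\ref{eq:tilt}) holds. Since $[h]<\infty$, (\ref{eq:HM}) gives $[h]=[\tilde Qh]\le\rho_0[h]$. Thus $h$ is constant, and $\tilde\theta=\theta$.

\subsection*{Proof of Lemma \ref{lem:neg}}

(i) Fix $\tilde\theta$. Choose a continuous $h$ on $[0,x_0]$ with $h(x_0)-h(0)=\tilde\theta-\theta$. On this interval set $\tilde g=g+h$ and $\tilde\mu=\mu-h$, and extend $\tilde\mu$ continuously to the left. Proceed successively over $(x_0,2x_0]$, $(2x_0,3x_0]$, and so on. Define $\tilde\mu(m)$ as the unique root $z$ of
\[
\int\Lambda\{z+\tilde\theta+\tilde g(u)\}Q(m,du)=r_1(m),
\]
and put $\tilde g(m)=\eta(m)-\tilde\mu(m)$ if $m\le1$. The measure $Q(m,\cdot)$ is carried by $[0,m-x_0]\cap\cM$, so only values already defined are used.

The function $\tilde\mu$ is continuous on $(x_0,\infty)$. As $m\downarrow x_0$, the measure $Q(m,\cdot)$ concentrates at zero, and (\ref{eq:r1}) gives
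\[
\tilde\mu(m)\to\mu(x_0)+\theta-\tilde\theta-h(0)=\tilde\mu(x_0).
\]
So $\tilde\mu$ and $\tilde g$ are continuous. They reproduce $r_0$ and $r_1$, and therefore the law of $O$, since $Y$ is binary. As $\tilde\theta$ varies, $\int\Lambda(\eta+\tilde\theta)\,dP_0$ covers $(0,1)$.

(ii) Start with $V$ standard logistic and independent of $M_0$, and let $S(v|u)$ be its conditional distribution function. Take a smooth $\chi_0(u,v)\ge0$ that is positive at $(1/2,1/2+\theta)$. Let it be supported in a small disc that lies in $0<u<1$ and misses the line $v=u$. Put $\chi=(u+\theta-v)\chi_0$ and
\[
\tilde S(v|u)=S(v|u)+\varepsilon\,\frac{\partial_u\chi(u,v)}{k(v-\theta-u)} .
\]
For small $\varepsilon\ne0$, this is a conditional distribution function with positive density. The regression $r_0(u)=S(u|u)$ is unchanged. So is
\[
f_1(m)r_1(m)=\int_0^1k(m-u)S(m+\theta|u)\,du,
\]
because $\int_0^1\partial_u\chi(u,m+\theta)\,du=0$. The law of $O$ is thus the same. But $\psi=\int_0^1S(u+\theta|u)\,du$ changes by
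\[
\frac{\varepsilon}{k(0)}\int_0^1\chi_0(u,u+\theta)\,du\ne0 .
\]

\end{document}
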